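# The growth rate of pattern-avoiding cyclic permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_n(q)$ be the number of $n$-cycles whose one-line notation avoids the pattern $q$. We prove that $C_n(q)^{1/n}\to4$ for every pattern of length three, which settles the exponential form of a problem of Stanley. The best previous lower bounds were between $2.60$ and $3.17$. More generally, $C_n(q)^{1/n}$ tends to the Stanley–Wilf limit of $q$ for all patterns of lengths three, four and five, for all longer monotone patterns, and for all but a proportion $O(k^{-4})$ of the patterns of length $k$. It follows that the generating function of $1324$-avoiding permutations is not rational, a case left open by Bóna.

## 1. Introduction

Let $S_n(q)$ count the permutations of $[n]$ that avoid $q$, and let $C_n(q)$ count those that are $n$-cycles. The Stanley–Wilf limit
$$L(q)=\lim_n S_n(q)^{1/n}=\sup_n S_n(q)^{1/n}$$
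exists and is finite [3, 15]. It equals $4$ when $q$ has length three.

### Previous results

In 2007 Stanley asked for $C_n(q)$ when $q$ has length three. Every case is open, and even the exponential growth rate was unknown; see [14] for a recent account.

Bóna and Cory [6] conjectured that $2C_{n-1}(q)\le C_n(q)\le4C_{n-1}(q)$ for these patterns. They proved the lower inequality for an infinite family of patterns that includes $321$. Laudone [13] proved that $\lim C_n(321)^{1/n}$ exists. The best lower bounds on the growth rates are due to Archer, Graves and Laudone [2]:

| $q$ | $123$ | $132,\ 213$ | $231,\ 312$ | $321$ |
|---|---|---|---|---|
| lower bound in [2] | $2.60$ | $2.60$ | $3.04$ | $3.17$ |
| value proved here | $4$ | $4$ | $4$ | $4$ |

Being cyclic can have an exponential cost. For example, $2^{n-1}$ permutations avoid both $132$ and $213$, but at most $n^22^{n/2}$ of them are cyclic [12].

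### New results

Call $q$ *exceptional* if $q$ or its reverse has the form
$$1\oplus\tau_1\oplus\cdots\oplus\tau_j\oplus1,$$
where $j\ge2$ and every $\tau_i$ is sum-indecomposable of length at least two. The shortest exceptional patterns are $132546$ and $645231$. The number of exceptional patterns of length $k$ is at most $2\sum_{i=2}^{k-4}i!\,(k-2-i)!=O((k-4)!)$.

**Theorem 1.** *If $q$ has length at least three and is not exceptional, then*
$$\lim_{n\to\infty}C_n(q)^{1/n}=L(q).$$
*If $q$ is exceptional, then $\liminf C_n(q)^{1/n}\ge L(q)/4$.*

In particular, the limit is $4$ for all six patterns of length three. By Regev's theorem [16], it is $(k-1)^2$ for $12\cdots k$ and $k\cdots21$, $k\ge3$. The theorem also covers $1324$, whose Stanley–Wilf limit is unknown.

Bóna [5] proved that $\sum_nS_n(q)x^n$ is not rational if $q$, of length $k\ge3$, is Wilf-equivalent to a pattern whose two end entries are not $1$ and $k$. He identified $1324$ and $4231$ as the shortest open cases. Theorem 1 settles them.

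**Theorem 2.** *If $q$ has length at least three and is not exceptional, then $\sum_nS_n(q)x^n$ is not rational. In particular, this holds for $q=1324$.*

We do not obtain an exact formula for $C_n(q)$ or the termwise inequalities conjectured in [6]. The growth rate for exceptional patterns remains open.

### Method

Our method resembles the strategy of Elizalde [9], which builds on the work of Gessel and Reutenauer [11]. One cuts $[n]$ into intervals and regards them as letters, so that cycles become necklaces. One then splits and concatenates necklaces, changing the cycle type while retaining control of the one-line notation.

Elizalde does this for ascent and descent sets, using Lyndon factorizations. For pattern avoidance, we arrange for almost every necklace to pass through a sparse set of letters where it can be joined to its neighbours without creating the pattern. The rest of the permutation stays free. An analogue of Lyndon factorization (Section 5) shows that this arrangement has no exponential cost. Borrowed ideas are credited where they are used.

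## 2. Notation and joining cycles

We identify a permutation $\pi$ with its set of points $(x,\pi(x))$, and compose from right to left. The direct sum $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$. The skew sum $\sigma\ominus\tau$ places it below and to the right.

Every nonempty permutation is sum-indecomposable or skew-indecomposable. If $q$ is sum-indecomposable, then direct sums of $q$-avoiders avoid $q$, and likewise for skew sums.

Write $\iota_n$ and $\delta_n$ for the increasing and decreasing permutations, omitting the length when it is clear. The reverse of $q$ is $q\delta$ and its complement is $\delta q$. Both operations preserve $S_n(q)$. Conjugation by $\delta$ gives $C_n(\delta q\delta)=C_n(q)$.

The following is the classical cycle-joining argument, familiar from de Bruijn sequences [10].

**Lemma 3.** *Let $\Pi$ be a permutation of a finite set. Let each of $P$ and $V$ be a family of pairwise disjoint pairs from that set, also viewed as transpositions. Let $G$ be the graph whose edges are the pairs $\{x,\Pi(x)\}$ and the pairs in $P\cup V$. Then there are a product $\varphi$ of some members of $P$ and a product $\psi$ of some members of $V$ such that the cycles of $\psi\Pi\varphi$ are, as sets, the components of $G$.*

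*Proof.* Consider the pairs of $P$ and $V$ one at a time. If the two elements of a pair lie in different cycles of the current permutation, multiply by the transposition, on the right for $P$ and on the left for $V$. This merges the two cycles and leaves the others unchanged. Every cycle stays inside a component of $G$, and at the end every edge of $G$ lies inside a cycle. ∎

## 3. A direct construction for most patterns

**Proposition 4.** *Let $q$ have length $k\ge3$. Suppose that either*

*(a) $q$ is sum-indecomposable and $q(1)\ne k$, or*

*(b) $q$ is skew-indecomposable and $q(k)\ne k$.*

*Then $C_n(q)\ge S_m(q)^{n/m-12}$ for all $m\ge1$ and $n\ge10m$. Consequently $C_n(q)^{1/n}\to L(q)$.*

*Proof.* For $K\ge1$, consider the following disjoint pairs in $[2K]$:
$$M_K=\{\{x,x+1\}:1\le x<K,\ x\text{ odd}\}\cup\{\{K+x,K+x+1\}:1\le x<K,\ x\text{ even}\}.$$
The graph formed by a permutation $\pi$ and $M_K$ is connected provided that

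$(*)$ every cycle of $\pi$ meets $[K]$, and $x$ and $K+x$ lie in the same cycle for each $x\in[K]$.

**(a)** Let $N=\lfloor n/m\rfloor-3$, and choose $q$-avoiders $\sigma_1,\dots,\sigma_N$ of length $m$. Put
$$\pi=\delta_m\ominus B,\qquad B=\iota_{2m}\oplus\sigma_1\oplus\cdots\oplus\sigma_N\oplus\iota_e,$$
where $e\ge0$ makes the length of $\pi$ equal to $n$.

Since $B$ is a direct sum of blocks of length at most $m$, we have $\pi(m+x)=B(x)<m+x$. So the least element of every cycle lies in $[m]$. Also $\pi(m+x)=x$ for $x\in[m]$. Thus $(*)$ holds with $K=m$.

Lemma 3, with $P=\varnothing$ and $V=M_m$, gives an $n$-cycle $\delta_m\ominus B'$. Here $B'$ is obtained from $B$ by replacing $\iota_{2m}$ with a direct sum of copies of $1$ and $21$, so $B'$ avoids $q$. An occurrence of $q$ that used a point of $\delta_m$ would begin with its largest entry. Hence this cycle avoids $q$. It determines the $\sigma_i$, so $C_n(q)\ge S_m(q)^N$.

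**(b)** Put
$$K=2m,\qquad a=\lceil n/2\rceil-m,\qquad b=\lfloor n/2\rfloor-m,\qquad N=\lfloor n/(2m)\rfloor-5.$$
Choose $q$-avoiders $\sigma_1,\dots,\sigma_{2N}$ of length $m$. Let $\pi=A\ominus(B\oplus\iota_K)$, where
$$A=\delta_{2K}\ominus\sigma_1\ominus\cdots\ominus\sigma_N\ominus\delta_e,\qquad B=\delta_{e'}\ominus\sigma_{N+1}\ominus\cdots\ominus\sigma_{2N}\ominus\delta_K,$$
and $e,e'\ge0$ make the lengths of $A$ and $B$ equal to $a$ and $b$. Both are skew sums of blocks of length at most $m$, so
$$\begin{aligned}
\pi(x)&>a,& |\pi(x)-(n+1-x)|&<m &&\text{for }x\le a,\\
\pi(x)&\le a,& |\pi(x)-(n-K+1-x)|&<m &&\text{for }a<x\le n-K.
\end{aligned}$$
In the first range $\pi(x)>x$, and in the second $\pi^2(x)>x+K-2m=x$. So the largest element of every cycle exceeds $n-K$.

We have $\pi(x)=n+1-x$ for $x\le2K$. It follows that every cycle meets $[K]$. The final block $\delta_K$ of $B$ gives
$$\pi^2(K+x)=\pi(n-K+1-x)=x\qquad(x\in[K]).$$
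Thus $(*)$ holds.

Lemma 3, with $P=M_K$ and $V=\varnothing$, gives an $n$-cycle $A'\ominus(B\oplus\iota_K)$. Here $A'$ is obtained from $A$ by replacing $\delta_{2K}$ with a skew sum of copies of $1$ and $12$. Both $A'$ and $B$ avoid $q$. So does $B\oplus\iota_K$, since $q$ does not end with its largest entry. Hence the cycle avoids $q$. It determines the $\sigma_i$, so $C_n(q)\ge S_m(q)^{2N}$.

For the last assertion, let $n\to\infty$ and then $m\to\infty$, and use $C_n(q)\le S_n(q)$. ∎

For $q\in\{132,213,231,312\}$, taking $m$ near $\sqrt{n\log n}$ and using conjugation by $\delta$ gives
$$C_n(q)\ge4^n\exp\bigl(-O(\sqrt{n\log n})\bigr).$$
The patterns $123$, $321$, $1324$ and $4231$ need a different construction.

## 4. Staircases

Call a pattern $p$ *tame* if
$$p=\alpha\ominus\beta\ominus\gamma,$$
where $\alpha,\beta,\gamma$ are nonempty, $\beta$ is skew-indecomposable, and either $\beta=1$ or $\alpha=\gamma=1$. For each tame pattern we fix one such decomposition. In Sections 4 and 5, $p$ is tame.

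A *staircase* is a permutation, possibly empty, in which each point carries a column index $c\ge0$ and a row index $r\in\{c,c+1\}$. Column indices must weakly increase from left to right, and row indices must weakly increase from bottom to top. The points with given indices $(c,r)$ form a *cell*. The cell and its points are *lower* if $r=c$ and *upper* if $r=c+1$.

If $x$ is above and to the left of $y$, then $c(x)\le c(y)$ and $r(x)\ge r(y)$. This gives:

$(\dagger)$ in an inversion between different cells, the left point is upper and the right point is lower.

A staircase is *good* if it avoids $p$, each upper cell avoids $\alpha\ominus\beta$, and each lower cell avoids $\beta\ominus\gamma$. Any subset of a good staircase is good. The shift $T$, which adds $1$ to all indices, does not affect goodness.

The *product* $\sigma*\tau$ of two staircases consists of the points of both, with their indices and internal orders unchanged. In each column the points of $\sigma$ lie to the left of those of $\tau$. In each row they lie below those of $\tau$. This product is associative, and $T(\sigma*\tau)=T\sigma*T\tau$. It extends the concatenation of two-cell $1324$-avoiders used by Bevan, Brignall, Elvey Price and Pantone [4].

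**Lemma 5.** *Divide the cells of a staircase into parts, with no inversion between different parts of the same cell. Suppose that upper parts avoid $\alpha\ominus\beta$ and lower parts avoid $\beta\ominus\gamma$. Then for any occurrence of $p$ there are an upper part $Y$ and a lower part $Z$ such that the copy of $\alpha$ lies in $Y$, the copy of $\gamma$ lies in $Z$, and the copy of $\beta$ lies in $Y\cup Z$ and meets both.*

*Proof.* Let $y$ be a point of the copy of $\beta$. By $(\dagger)$ and the hypothesis, if $y$ is upper then its part contains the whole copy of $\alpha$. If $y$ is lower, its part contains the whole copy of $\gamma$.

So the upper points of the copy of $\beta$ all lie in one part, and so do its lower points. If all its points were upper, a part would contain $\alpha\ominus\beta$ and be upper. If all were lower, a part would contain $\beta\ominus\gamma$ and be lower. Both are excluded. ∎

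**Lemma 6.**

*(a) A product of good staircases is good.*

*(b) A staircase whose cells are all increasing is good.*

*(c) If $\beta=1$, the conditions on the cells alone imply goodness.*

*Proof.* (a) Each cell of $\sigma*\tau$ is the direct sum of the corresponding cells of $\sigma$ and $\tau$. Since $\alpha\ominus\beta$ and $\beta\ominus\gamma$ are sum-indecomposable, the conditions on the cells hold.

Suppose that $p$ occurs. Apply Lemma 5, taking the cells of the two factors as the parts. The parts $Y$ and $Z$ come from different factors, because each factor avoids $p$. By the definition of the product, $Y$ and $Z$ are then separated both horizontally and vertically. They contain the copies of $\alpha$ and $\gamma$ respectively, so $Y$ is entirely above and to the left of $Z$. This makes $\beta$ skew-decomposable, a contradiction.

(b) The conditions on the cells are clear. By $(\dagger)$, the middle point of a $321$ would be both upper and lower. So the staircase avoids $321$, which $p$ contains.

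(c) Apply Lemma 5 with the cells as the parts. A single point cannot lie in both $Y$ and $Z$. ∎

The *profile* $f$ of a staircase records the number of points in each cell, and $|f|$ is the total. Let $g(f)$ be the number of good staircases with profile $f$. The factors of a product can be recovered from the product if their profiles are known. In particular,
$$g(jf)\ge g(f)^j.\tag{1}$$

## 5. Fixed profiles give the full growth rate

**Proposition 7.** $\displaystyle\sup_{|f|>0}g(f)^{1/|f|}=L(p)$.

*Proof.* Call the supremum $\lambda$. A staircase is determined by its profile and its underlying permutation, so $1\le\lambda\le L(p)$. We prove that $L(p)\le\lambda$.

**Case 1: $\beta=1$.** This case follows the merge and staircase arguments of [7] and [1].

In a $p$-avoider, colour a point blue if a copy of $\alpha$ lies above it and to its left, and red otherwise. The red points avoid $\alpha\ominus1$ and the blue points avoid $1\ominus\gamma$. Therefore
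$$S_m(p)\le\sum_{u=0}^mW_u,\qquad W_u=\binom mu^2S_u(\alpha\ominus1)\,S_{m-u}(1\ominus\gamma).$$

Consider the profile with $u$ upper and $m-u$ lower points in each of the first $w$ columns. By Lemma 6(c), we may choose independently an allowed pattern for each cell, an interleaving in each of the $w$ columns, and an interleaving in each of the $w-1$ interior rows. This gives $W_u^w/\binom mu$ good staircases.

Letting $w\to\infty$ shows that $W_u\le\lambda^m$. Thus $S_m(p)\le(m+1)\lambda^m$, and $L(p)\le\lambda$.

**Case 2: $p=1\ominus\beta\ominus1$.**

*Step 1: every $p$-avoider underlies a good staircase.* This is the greedy gridding of [4], where it is given for $1324$.

Remove sets $X_0,X_1,\dots$ in turn until no points remain:

- $X_{2c}$ is the longest bottom segment of the remaining points that avoids $\beta\ominus1$.
- $X_{2c+1}$ is the longest left segment of the remaining points that avoids $1\ominus\beta$.

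Each step removes at least one point. Give $X_{2c}$ the indices $(c,c)$ and $X_{2c+1}$ the indices $(c,c+1)$. It remains to check that the indices are monotone.

Suppose that points remain after $X_{2c+1}$ is removed, and let $z$ be the leftmost. The set $X_{2c+1}\cup\{z\}$ contains $1\ominus\beta$, has $z$ as its rightmost point, and lies above $X_{2c}$. A point of $X_{2c}$ to the right of $z$ would complete a copy of $p$. So column $c$ lies to the left of all later columns.

Suppose that points remain after $X_{2r}$ is removed, and let $z$ be the lowest. The set $X_{2r}\cup\{z\}$ contains $\beta\ominus1$, has $z$ as its highest point, and lies to the right of $X_{2r-1}$ (where $X_{-1}=\varnothing$). A point of $X_{2r-1}$ above $z$ would complete a copy of $p$. So row $r$ lies below all later rows.

*Step 2: rotation.* Call a set $X$ of points of a staircase $\sigma$ *initial* if its points lie to the left of the other points in each column, and below the other points in each row. Then $\sigma=\mu*\nu$, where $\mu$ and $\nu$ are the restrictions to $X$ and to its complement. Call $\sigma$ *rooted* if every nonempty initial set meets column $0$. The empty staircase is rooted.

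We claim that every $p$-avoider underlies a rooted good staircase. Among its good staircases, choose $\sigma$ with the least sum of column indices. Suppose that $\sigma=\mu*\nu$, where $\mu$ is nonempty and misses column $0$. Then $\mu$ also misses row $0$.

The staircase $\nu*T^{-1}\mu$ is good by Lemma 6(a), and it has the same underlying permutation as $\sigma$. Indeed, if subscripts denote columns, both have the horizontal order
$$\nu_0,\ \mu_1,\ \nu_1,\ \mu_2,\ \nu_2,\ \dots,$$
and the same holds for rows and the vertical order. But its sum of column indices is smaller, a contradiction.

*Step 3: unique factorization.* Rooted staircases now play the role of Lyndon words, or of pyramids in Viennot's theory of heaps [17]. For each $N$, the map
$$(\rho_0,\dots,\rho_{N-1})\longmapsto T^{N-1}\rho_{N-1}*\cdots*T\rho_1*\rho_0\tag{2}$$
is injective on tuples of rooted staircases.

To see this, write the product as $\mu*\rho_0$. The points of $\mu$ form an initial set that misses column $0$. Any initial set that misses column $0$ intersects $\rho_0$ in an initial set of $\rho_0$, and this intersection is empty because $\rho_0$ is rooted. So $\mu$ is the largest initial set missing column $0$. This determines $\mu$ and $\rho_0$, and induction applies to $T^{-1}\mu$.

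*Step 4: generating functions.* Fix $0<x<1/\lambda$. Let $R_w(x)$ be the sum of $x^{|\rho|}$ over the rooted good staircases $\rho$ contained in the first $w$ columns.

For such factors, the product (2) is good and lies in the first $N+w$ columns, which have $2(N+w)$ cells. Summing over the profiles $f$ on these cells and using $g(f)\le\lambda^{|f|}$, we get
$$R_w(x)^N\le\sum_f(\lambda x)^{|f|}=(1-\lambda x)^{-2(N+w)}.$$
Take $N$th roots, let $N\to\infty$, and then let $w\to\infty$. By Step 2,
$$\sum_nS_n(p)x^n\le(1-\lambda x)^{-2}<\infty.$$
This holds for every $0<x<1/\lambda$, so $L(p)\le\lambda$. ∎

## 6. From staircases to cycles

We treat one permutation and a product of two permutations together. The second case will handle patterns such as $123$ and $1324$.

Let $d\in\{1,2\}$, and read indices $i$ modulo $d$. Let $p_0,\dots,p_{d-1}$ be tame patterns with the same Stanley–Wilf limit $L$. Let $D_n$ count the tuples $(\pi_0,\dots,\pi_{d-1})$ of permutations of $[n]$ such that $\pi_i$ avoids $p_i$ and $\pi_{d-1}\cdots\pi_0$ is an $n$-cycle.

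Let $\pi^+$ be $1\oplus\pi$ with its first two entries exchanged. The entry $1$ of $\pi^+$ lies in exactly one inversion, and deleting it leaves $\pi$. Every point of a tame pattern lies in at least two inversions. Hence if $\pi$ avoids a tame pattern, so do $\pi^+$ and $1\oplus\pi$.

If $\pi$ is cyclic, then so is $\pi^+$. Moreover,
$$(1\oplus\pi_1)\,\pi_0^+=(\pi_1\pi_0)^+.\tag{3}$$
It follows that $D_{n+1}\ge D_n$ for both values of $d$.

**Proposition 8.** $\liminf_n D_n^{1/n}\ge L^d$.

*Proof.* Fix $0<\theta<L$. By Proposition 7, for each $i$ there is a nonzero profile $f_i$ with at least $\theta^{|f_i|}$ staircases that are good for $p_i$. By (1), we may replace the $f_i$ by multiples, so that they have a common even size $m$.

Choose $w$ so that these profiles lie in the first $w$ columns, and let $\ell_i$ be the total number of lower points in $f_i$. Fix a prime $t\ge7$. The integer $N$ will tend to infinity with all these parameters fixed.

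*Step 1: strips.* For $0\le\ell\le m$, a *strip of type $\ell$* is a good staircase with $\ell$ lower and $m-\ell$ upper points in each of the columns $0,\dots,N-1$, and no other points. Its row $0$ has $\ell$ points, and each of its rows $1,\dots,N-1$ has $m$ points. Strips of every type exist, by Lemma 6(b).

For $p_i$ there are at least $\theta^{m(N-w)}$ strips of type $\ell_i$. Indeed, take any good staircases $\sigma_0,\dots,\sigma_{N-w-1}$ with profile $f_i$, and form
$$\sigma_0*T\sigma_1*\cdots*T^{N-w-1}\sigma_{N-w-1}.$$
This lies in the first $N$ columns. Each lower cell has at most $\ell_i$ points, and each upper cell has at most $m-\ell_i$. Multiply by a fixed sequence of one-point staircases to fill the cells to these sizes. The result is a strip, and it determines the $\sigma_j$.

The *control strip* is a fixed strip of type $m/2$ with increasing cells, in which upper and lower points alternate along every column and along each of the rows $1,\dots,N-1$.

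*Step 2: assembling the strips.* For each $i$, take $t$ strips:

- $t-5$ *free* strips of type $\ell_i$, chosen arbitrarily;
- three copies of the control strip;
- two fixed *filler* strips.

Give the first filler a type that makes the sum of the first $t-1$ types divisible by $m$. Give the second filler type $0$ or $m$. The sum of all $t$ types is then $mb_i$ for an integer $b_i$. The control strips ensure that $0<b_i<t$.

Choose the second fillers so that
$$b:=b_0+\cdots+b_{d-1}\not\equiv0\pmod t.$$
This is automatic for $d=1$. For $d=2$ it is possible because changing the type of one second filler changes $b$ by $1$.

For each $i$, put the strips in slots $0,\dots,t-1$ in a fixed way, with the control strips in the slots
$$0,\qquad b_0,\qquad t-b_{-1}.$$
These slots are distinct, because $b_0+b_{-1}$ equals $2b$ or $b$ and so is not divisible by $t$. Let $\pi_i$ be the permutation underlying the $*$-product of the strips in slot order. It avoids $p_i$ and has length $n=Ntm$.

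*Step 3: letters.* Cut $[n]$ into the intervals
$$I_j=\{jm+1,\dots,jm+m\},\qquad0\le j<Nt.$$
Row $0$ of $\pi_i$ has $mb_i$ points. So for the strip in slot $s$ of $\pi_i$:

- column $c$ occupies the positions $I_{ct+s}$, for $0\le c\le N-1$;
- row $r$ occupies the values $I_{b_i+(r-1)t+s}$, for $1\le r\le N-1$.

A point of column $c$ lies in row $c$ or row $c+1$. Therefore
$$\pi_i(I_j)\subseteq I_{j+b_i-t}\cup I_{j+b_i}\qquad\text{for }t\le j<(N-1)t.\tag{4}$$
Thus, whatever the free strips are, the letter $j$ advances by $b_i$ modulo $t$.

Define a permutation $\Pi$ of $(\mathbb Z/d\mathbb Z)\times[n]$ by
$$\Pi(i,x)=(i+1,\pi_i(x)).$$
Call $\{i\}\times[n]$ *layer $i$*. It represents both the positions of $\pi_i$ and the values of $\pi_{i-1}$.

For $1\le c\le N-2$, put
$$E_c=\{0\}\times I_{ct},\qquad F_c=\{1\}\times I_{ct+b_0}.$$
These sets are pairwise disjoint, also when $d=1$. In both of their roles they belong to control strips:

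| | as positions | as values |
|---|---|---|
| $E_c$ | column $c$, slot $0$, of $\pi_0$ | row $c$, slot $t-b_{-1}$, of $\pi_{-1}$ |
| $F_c$ | column $c$, slot $b_0$, of $\pi_1$ | row $c+1$, slot $0$, of $\pi_0$ |

*Step 4: connectivity.* List each set $E_c$ and each set $F_c$ in increasing order as $e_1,\dots,e_m$. Put the pairs $\{e_1,e_2\},\{e_3,e_4\},\dots$ into $P$, and the pairs $\{e_2,e_3\},\{e_4,e_5\},\dots$ into $V$. Let $G$ be the graph of Lemma 3.

Each $E_c$ and each $F_c$ is connected in $G$. The upper points of column $c$ in slot $0$ of $\pi_0$ join $E_c$ to $F_c$. For $c\ge2$, the lower points join $E_c$ to $F_{c-1}$. So all these sets lie in one component $H$.

Take $(i,x)$ with $x\in I_j$ and $3t^2\le j<Nt-3t^2$. A step of $\Pi$ governed by (4) changes the letter by less than $t$. Hence (4) governs the first $2t$ steps of the orbit of $(i,x)$.

The orbit reaches layer $0$ within $d-1$ steps. After that, every $d$ steps add $b$ to the letter modulo $t$. Since $t$ is prime and does not divide $b$, the orbit enters some $E_c$ in fewer than $dt$ steps in total. So $(i,x)\in H$.

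Thus $H$ omits at most $R=6t^2m$ elements of each layer. This bound does not depend on $N$.

*Step 5: joining.* Lemma 3 gives a permutation $\Pi'=\psi\Pi\varphi$ that has $H$ as a cycle. Both $\varphi$ and $\psi$ preserve the layers. Writing $\varphi_i$ and $\psi_i$ for their restrictions to layer $i$, we have
$$\Pi'(i,x)=(i+1,\pi_i'(x)),\qquad\pi_i'=\psi_{i+1}\pi_i\varphi_i.$$

By the table, each transposition of $\varphi_i$ exchanges the adjacent positions of an upper and a lower point in one column of a control strip. Each transposition of $\psi_{i+1}$ exchanges the adjacent values of an upper and a lower point in one row of a control strip. The transpositions within each family are disjoint, so no two points of the same cell change their horizontal or vertical order.

Hence $\pi_i'$ underlies the same product as $\pi_i$, except that the control strips have been replaced by strips of type $m/2$ that still have increasing cells. By Lemma 6(a) and (b), $\pi_i'$ avoids $p_i$. The free strips are unchanged and can be read off from $\pi_i'$. We therefore obtain at least
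$$\theta^{\,dm(N-w)(t-5)}$$
distinct tuples $(\pi_0',\dots,\pi_{d-1}')$.

*Step 6: deleting the other cycles.* Let $H_i\subseteq[n]$ be the part of $H$ in layer $i$. Then $\pi_i'(H_i)=H_{i+1}$, so the sets $H_i$ have a common size $h\ge n-R$.

Restrict $\pi_i'$ to $H_i$, and identify each $H_i$ with $[h]$ in increasing order. The resulting permutations avoid their patterns. Their product is an $h$-cycle, because $H$ is a cycle of $\Pi'$. So they form a tuple counted by $D_h$.

To recover $\pi_i'$, it suffices to specify the $n-h\le R$ deleted points, which can be done in at most $n^{2R}$ ways. Consequently
$$\theta^{\,dm(N-w)(t-5)}\le n^{2dR}\sum_{h=n-R}^nD_h\le(R+1)\,n^{2dR}D_n,\qquad n=Ntm.$$
Let $N\to\infty$. These values of $n$ have bounded gaps and $D_n$ is nondecreasing, so
$$\liminf_{n\to\infty}D_n^{1/n}\ge\theta^{\,d(t-5)/t}.$$
Finally, let $t\to\infty$ through the primes, and then let $\theta\to L$. ∎

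## 7. Proofs of the theorems

**Proof of Theorem 1.** Since $C_n(q)\le S_n(q)$, only lower bounds are needed. First let $q$ be non-exceptional, of length $k\ge3$.

If $\{q(1),q(k)\}\ne\{1,k\}$, then Proposition 4 applies to $q$ or to $\delta q\delta$, and we are done.

Otherwise, $q$ or its reverse equals $1\ominus\tau_1\ominus\cdots\ominus\tau_j\ominus1$, where $j\ge1$ and each $\tau_i$ is skew-indecomposable. As $q$ is not exceptional, either $j=1$ or some $\tau_i$ equals $1$. So $q$ or $q\delta$ is tame.

If $q$ is tame, apply Proposition 8 with $d=1$ and $p_0=q$.

Suppose that $q\delta$ is tame. Then $q$ is skew-indecomposable. The pattern $\delta q$ is the $180^\circ$ rotation of $q\delta$, so it is also tame. Take $d=2$, $p_0=q\delta$ and $p_1=\delta q$. For each pair $(\pi_0,\pi_1)$ counted by $D_h$, form
$$(\pi_0\delta_h)\ominus(\delta_h\pi_1)\qquad\text{and}\qquad(\pi_0^+\delta_{h+1})\ominus(\delta_h\pi_1).$$
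Each is a skew sum of $q$-avoiders and hence avoids $q$. Each also determines the pair. We check that both are cyclic.

The first permutation exchanges the two halves of $[2h]$. Its square acts on $[h]$ as $\delta_h\pi_1\pi_0\delta_h$, which is an $h$-cycle. So it is a $2h$-cycle.

In the second permutation every cycle meets $[h+1]$. The first-return map to $[h+1]$ is
$$\bigl(1\ominus(\delta_h\pi_1)\bigr)\,\pi_0^+\delta_{h+1}=\delta_{h+1}(1\oplus\pi_1)\,\pi_0^+\delta_{h+1},$$
which is cyclic by (3). So the second permutation is a $(2h+1)$-cycle.

Thus $C_n(q)\ge D_{\lfloor n/2\rfloor}$, and Proposition 8 gives $\liminf C_n(q)^{1/n}\ge L(q)$.

Now let $q$ be exceptional, and write $q$ or its reverse as $p=1\ominus\beta\ominus1$. The greedy gridding in Section 5 did not use the indecomposability of $\beta$. Together with $(\dagger)$, it splits every $p$-avoider into upper points that avoid $1\ominus\beta$ and lower points that avoid $\beta\ominus1$. Since $\sum_u\binom nu^2\le4^n$, we get
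$$L(q)\le4\max\{L(1\ominus\beta),\,L(\beta\ominus1)\}.$$
Here $\beta$ neither begins with its maximum nor ends with its minimum. So $1\ominus\beta$, $\beta\ominus1$ and their reverses are non-exceptional. Hence $q$ contains a non-exceptional pattern $q'$ with $L(q')\ge L(q)/4$. The bound follows from $C_n(q)\ge C_n(q')$. ∎

**Proof of Theorem 2.** We use Bóna's criterion [5], for which Theorem 1 supplies the missing input. Reversing $q$ if necessary, assume that it is sum-indecomposable. Let $A(x)=\sum_{n\ge0}S_n(q)x^n$, and let $I(x)$ be the generating function of the nonempty sum-indecomposable $q$-avoiders. Then
$$A(x)=\frac1{1-I(x)}.$$

Every cyclic permutation is sum-indecomposable. By Theorem 1, $I$ therefore has the same radius of convergence $\rho=1/L(q)$ as $A$. Since $A(x)$ is finite for $0\le x<\rho$, we have $I(x)<1$ there. The coefficients of $I$ are nonnegative, so $I$ is bounded on the disc $|x|<\rho$.

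A rational series with finite radius of convergence has a pole on its circle of convergence. Hence $I$ is not rational, and neither is $A$. ∎
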